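# A Maximum Principle for Parameterized Weakest Preconditions of Quantum Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu, Gao, and Zhou describe the runtime of a quantum loop by a family of effects indexed by a scale. Their central theorem says that the loop equation has exactly one solution among such families, and that a small residual certifies an approximate solution. We give a simpler proof, valid for arbitrarily nested loops on infinite-dimensional spaces. Existence takes one unfolding of the loop. Uniqueness, both comparison rules, and both residual estimates follow from one maximum principle, proved by looking at the last scale where a bound fails. We also simplify the proof of their main application, the runtime expansion of the absorbing quantum walk. One use of Parseval's identity covers every bias and every initial coin state, without computing the individual absorption amplitudes.

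**Keywords:** quantum loops, weakest preconditions, unique fixed points, maximum principle, absorbing quantum walks

## 1 Introduction

A solution of a loop equation need not describe the loop. When some executions diverge, the equation usually has many solutions, and a verifier must show that the one at hand is the least. Yu, Gao, and Zhou [1] remove this obligation by giving an execution of length $n$ the weight $s/(s+n)$ and keeping all scales $s>0$ at once. The resulting equation has a unique solution, and its behavior for large $s$ reveals the runtime moments.

Their principal example is the Hadamard walk started next to an absorbing site. Its runtime $\tau$ satisfies

$$
\mathbb P(\tau<\infty)=\frac2\pi,\qquad
\mathbb E[\tau\mid\tau<\infty]=\frac\pi2,\qquad
\mathbb E[\min(\tau,N)^2\mid\tau<\infty]=\log N+O(1).
$$

We give simpler proofs of both the general theorem and this application.

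**The existing proof.** In [1, Appendix C], the weakest precondition is identified as a fixed point through order continuity, Kleene's theorem, and a formula for every iterate of the loop functional. An induction on iterates gives uniqueness. A second, weighted induction and a telescoping sum give the general residual estimate. Contractive loops receive a separate argument. We know of no other proof of these results.

**Design choice.** We work with the equation itself and avoid its iterates. After division by $s$, the difference of two solutions is an average of its own values at larger scales, and it tends to zero at infinity. Such a function must vanish. The cancellation of weights behind this observation is already used in [1]. Our simplification is to use it in a single argument of the classical maximum-principle type [2].

**Contributions.**

- **The loop theorem.** Theorem 4.1 contains Theorems 4.4 and 4.5 of [1] and their quantitative forms, Theorems C.4 and C.5. The comparison rules and the two residual estimates come from three choices of barrier in one lemma: zero, a tail sum, and a constant.
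- **A sharper residual bound.** The bound in [1] is a series of suprema over half-lines of scales. Ours needs only the residuals at $s,s+1,s+2,\dots$.

**Applications.** Theorem 6.1 and Proposition 5.1 give the walk expansions of [1, Theorems E.3 and E.5] and the runtime properties derived from them. We also recover the nested-loop result [1, Theorem F.1], with one further term. Our proofs use the definitions of [1] and none of its results. We do not revisit its extraction rules for general moment orders or its translation of cost proofs.

**Organization.** Section 2 shows the idea on a scalar equation, and Section 3 fixes the definitions. Section 4 proves the main theorem. Sections 5 and 6 treat the applications, and Sections 7 and 8 discuss earlier work and conclude. The appendices contain a routine bound on the semantics and the scalar calculations for the applications.

## 2 Motivating Example

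Take a loop that never exits, in which each pass costs one or three time units with equal probability. A bounded scalar solution of its loop equation satisfies

$$
x_s=\frac12\,\frac{s}{s+1}\,x_{s+1}+\frac12\,\frac{s}{s+3}\,x_{s+3}.
$$

For $y_s=x_s/s$ this reads $y_s=\frac12y_{s+1}+\frac12y_{s+3}$, and $y_s\to0$ as $s\to\infty$.

Suppose $y_s>\varepsilon>0$. Among the scales $s,s+1,s+2,\dots$ there is a last one where $y$ exceeds $\varepsilon$. The value there is an average of two numbers that are at most $\varepsilon$, which is impossible. So $y\le0$, and the same argument for $-y$ gives $y=0$.

We used only that the weights are positive, have total mass at most one, and point to later scales. All three facts remain true when the weights are the maps describing one pass through a quantum loop.

## 3 Runtime Semantics and Predicates

### 3.1 Programs and Their Grades

We use the quantum while-language [3] on a separable Hilbert space $\mathcal H$. Runtime counts entries into loop bodies, including nested ones. We state the semantics of [1] in the Heisenberg picture, writing $S_n$ for the adjoint of the map that describes termination of $S$ at time $n$.

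**Definition 3.1 (Grades).** The maps $S_n$, $n\ge0$, act on bounded operators as follows.

- For **skip**, an initialization, or a unitary command, $S_0$ is the adjoint of the corresponding channel, so $S_0(I)=I$. All other grades vanish. For **abort**, all grades vanish.
- For a sequence, $(S;S')_n=\sum_{j+k=n}S_j\circ S'_k$.
- For a conditional with finitely many branches $S^{(i)}$ and $\sum_iM_i^\dagger M_i=I$, we have $S_n(X)=\sum_iM_i^\dagger S^{(i)}_n(X)M_i$.
- For $L=\textbf{while }M=1\textbf{ do }B\textbf{ od}$ with $M_0^\dagger M_0+M_1^\dagger M_1=I$, put $\Phi_k(X)\triangleq M_1^\dagger B_{k-1}(X)M_1$ for $k\ge1$. Then $L_n(X)$ is the sum of $\Phi_{k_1}\cdots\Phi_{k_j}(M_0^\dagger XM_0)$ over all tuples of positive integers with sum $n$. For $n=0$, this is the empty tuple.

Grouping the tuples by their first entry gives

$$
L_0(X)=M_0^\dagger XM_0,\qquad L_n=\sum_{k=1}^n\Phi_k\circ L_{n-k}\quad(n\ge1).
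\tag{3.1}
$$

Each grade is a finite sum of compositions of adjoints of quantum operations. It is therefore positive and normal. In particular, it commutes with bounded sums of positive operators.

**Proposition 3.2 (Total mass).** *Every program satisfies $\sum_{n\ge0}S_n(I)\le I$. Hence every loop satisfies $\sum_{k\ge1}\Phi_k(I)\le I$.*

This says that termination has probability at most one. Appendix A gives the short induction.

### 3.2 Predicates and the Loop Equation

A *bounded family* is a family $Z=(Z_s)_{s>0}$ of self-adjoint operators with $\sup_s\|Z_s\|<\infty$. It is a *predicate* if $0\le Z_s\le I$ for all $s$. Families are ordered pointwise, and $\mathbf I$ is the constant identity family. Put

$$
\operatorname{wp}(S,Z)_s\triangleq\sum_{n\ge0}\frac{s}{s+n}\,S_n(Z_{s+n}).
\tag{3.2}
$$

For a predicate $Z$, Proposition 3.2 shows that the partial sums increase and stay below $I$. They converge strongly, and the sum is a predicate. Convergence for bounded families follows by linearity.

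In [1], a triple $\{A\}\,S\,\{F\}$ is valid when, at every scale and in every state, the expectation of $A_s$ is at most that of the series (3.2) with $Z=F$. Thus (3.2) is the largest valid precondition, as required there.

The *loop functional* of $L$ for a predicate $F$ is

$$
(\mathcal T_FZ)_s\triangleq M_0^\dagger F_sM_0+(\mathcal PZ)_s,
$$

with linear part

$$
(\mathcal PZ)_s\triangleq\frac{s}{s+1}M_1^\dagger\operatorname{wp}(B,Z)_{s+1}M_1
=\sum_{k\ge1}\frac{s}{s+k}\,\Phi_k(Z_{s+k}).
\tag{3.3}
$$

## 4 A Maximum Principle and Loop Solutions

**Theorem 4.1 (Exact and approximate loop solutions).** *Let $L$ be a loop, $F$ a predicate, and $W=\operatorname{wp}(L,F)$. Let $A$ be a bounded family, and put $e_s\triangleq\|A_s-(\mathcal T_FA)_s\|$.*

**(a)** *The predicate $W$ is the unique fixed point of $\mathcal T_F$ among bounded families. Moreover,*

$$
A\le\mathcal T_FA\ \Longrightarrow\ A\le W,\qquad
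\mathcal T_FA\le A\ \Longrightarrow\ W\le A.
$$

**(b)** *For every $s>0$,*

$$
\|A_s-W_s\|\le\sum_{j\ge0}\frac{s}{s+j}\,e_{s+j}.
$$

*For $r>0$, a residual $e_s=O(s^{-r-1})$ therefore gives an error $O(s^{-r})$, and likewise with $o$.*

**(c)** *If $0\le\kappa<1$ and $(\mathcal P\mathbf I)_u\le\kappa I$ for all $u>0$, then for every $s>0$,*

$$
\sup_{u\ge s}\|A_u-W_u\|\le\frac1{1-\kappa}\,\sup_{u\ge s}e_u.
$$

*For $r>0$, a residual $e_s=O(s^{-r})$ then gives an error $O(s^{-r})$, and likewise with $o$.*

**(d)** *For predicates $X,Y$ and integers $N\ge0$, we have $\|(\mathcal T_F^NX)_s-(\mathcal T_F^NY)_s\|\le s/(s+N)$. In particular, $(\mathcal T_F^NX)_s\to W_s$ in norm.*

The series in (b) is termwise at most the series $\sum_j\sup_{u\ge s+j}(s/u)e_u$ of [1, Theorem C.5]. Since a unique fixed point is the least one, (a) also yields the loop rule of [1, Theorem 4.2].

### 4.1 The Maximum Principle

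**Lemma 4.2 (Maximum principle).** *Let $\kappa\in[0,1]$ satisfy $\sum_k\Phi_k(I)\le\kappa I$; the value $\kappa=1$ always does. Fix $s>0$ and real numbers $b_0\ge b_1\ge\dots\ge0$. If a bounded family $Z$ satisfies*

$$
(Z-\mathcal PZ)_{s+n}\le(s+n)(b_n-\kappa b_{n+1})\,I\qquad(n\ge0),
\tag{4.1}
$$

*then $Z_s\le s\,b_0I$.*

*Proof.* Fix $\varepsilon>0$. Since $Z$ is bounded, the inequality

$$
Z_{s+n}\le(s+n)(b_n+\varepsilon)\,I
\tag{4.2}
$$

holds for all large $n$. Suppose it fails somewhere. Take the largest such $n$ and put $u=s+n$. Then $Z_{u+k}\le(u+k)(b_{n+1}+\varepsilon)I$ for all $k\ge1$, so (3.3) gives

$$
(\mathcal PZ)_u\le u\,(b_{n+1}+\varepsilon)\sum_{k\ge1}\Phi_k(I)\le u\,(\kappa b_{n+1}+\varepsilon)\,I.
$$

Adding (4.1) shows that (4.2) holds at $n$, a contradiction. Now take $n=0$ in (4.2) and let $\varepsilon\to0$. ∎

### 4.2 Proof of Theorem 4.1

Insert (3.1) into (3.2) and write $n=k+m$. All terms are positive, so we may regroup them:

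$$
W_s=M_0^\dagger F_sM_0+\sum_{k\ge1}\frac{s}{s+k}\,
\Phi_k\Bigl(\sum_{m\ge0}\frac{s+k}{s+k+m}\,L_m(F_{s+k+m})\Bigr)
=(\mathcal T_FW)_s.
$$

Thus $W$ is a fixed point. Consequently, the two families $Z=\pm(A-W)$ satisfy

$$
Z-\mathcal PZ=\pm(A-\mathcal T_FA).
$$

We apply Lemma 4.2 to them with three barriers.

**(a) The zero barrier.** Take $\kappa=1$ and $b_n=0$. The two signs give the two implications. A fixed point satisfies both premises, so it equals $W$.

**(b) The tail-sum barrier.** We may assume that the series converges. Take $\kappa=1$ and

$$
b_n=\sum_{j\ge n}\frac{e_{s+j}}{s+j}.
$$

The right side of (4.1) is $e_{s+n}I$, so the lemma applies with both signs and gives the bound. If $e_u\le Cu^{-r-1}$ for all $u\ge s\ge1$, this bound is at most $Cs\sum_{j\ge0}(s+j)^{-r-2}\le2Cs^{-r}$. For the $o$ statement, $C$ can be taken arbitrarily small as $s\to\infty$.

**(c) The constant barrier.** The hypothesis reads $\sum_k\frac{u}{u+k}\Phi_k(I)\le\kappa I$. Letting $u\to\infty$ in each partial sum gives $\sum_k\Phi_k(I)\le\kappa I$. Put $E(s)=\sup_{u\ge s}e_u$ and take

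$$
b_n=\frac{E(s)}{(1-\kappa)s}.
$$

The right side of (4.1) is at least $E(s)I$, so $\|A_s-W_s\|\le E(s)/(1-\kappa)$. Since $E$ is nonincreasing, the stated bound and its rates follow.

**(d) Iterates.** Parts (a)–(c) do not need this estimate, and we prove it as in [1]. If $\pm Z_u\le\frac{u}{u+N}I$ for all $u$, then

$$
\pm(\mathcal PZ)_s\le\sum_{k\ge1}\frac{s}{s+k+N}\,\Phi_k(I)\le\frac{s}{s+N+1}\,I.
$$

Start from $\pm(X-Y)\le\mathbf I$ and use $\mathcal T_F^NX-\mathcal T_F^NY=\mathcal P^N(X-Y)$. Taking $Y=W$ gives convergence. ∎

## 5 Extracting Runtime Properties from a Laplace Transform

Fix a program $S$ and a normalized input $\sigma$, and let $\mu_n\triangleq\operatorname{tr}(\sigma S_n(I))=\mathbb P(\tau=n)$. The quantities studied in [1] are

$$
h_s\triangleq\operatorname{tr}\bigl(\sigma\operatorname{wp}(S,\mathbf I)_s\bigr)=\sum_{n\ge0}\frac{s}{s+n}\mu_n,
\qquad
c_r(N)\triangleq\sum_{n\ge0}\min(n,N)^r\mu_n.
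$$

For the walk it is easier to compute the Laplace transform $\ell(x)\triangleq\sum_n\mu_ne^{-nx}$. The following elementary statement, proved in Appendix B, converts its expansion into all the properties we need.

**Proposition 5.1 (Extraction).** *Suppose that, as $x\downarrow0$,*

$$
\ell(x)=q-mx+\frac\lambda2\,x^2\log\frac1x+O(x^2).
\tag{5.1}
$$

*Then $\mathbb P(\tau<\infty)=q$ and $\mathbb E[\tau;\tau<\infty]=m$. As $s,N\to\infty$,*

$$
h_s=q-\frac ms+\frac{\lambda\log s}{s^2}+O(s^{-2}),\qquad c_2(N)=\lambda\log N+O(1).
$$

*If $\lambda>0$, then $\mathbb P(N<\tau<\infty)=\Theta(N^{-2})$. In that case the conditional moment of order $r>0$ is finite exactly when $r<2$, and $c_r(N)=\Theta(N^{r-2})$ for $r>2$.*

## 6 Case Studies

### 6.1 The Absorbing Walk with Arbitrary Bias

The walk acts on $\mathbb C^2\otimes\ell^2(\mathbb Z)$, with coin basis $|\mathsf L\rangle,|\mathsf R\rangle$. Its guard is $M_0=\Pi_0$, $M_1=I-\Pi_0$, where $\Pi_0$ projects onto position $0$. Its body applies the coin

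$$
C_p=\begin{pmatrix}a&b\\ b&-a\end{pmatrix},\qquad a=\sqrt p,\quad b=\sqrt{1-p},\quad 0<p<1,
$$

followed by the shift $V|\mathsf L,j\rangle=|\mathsf L,j-1\rangle$, $V|\mathsf R,j\rangle=|\mathsf R,j+1\rangle$. The input is a normalized coin state $\rho$ at position $1$. Following [1], set

$$
v_+=a|\mathsf L\rangle+b|\mathsf R\rangle,\quad
v_-=b|\mathsf L\rangle-a|\mathsf R\rangle,\quad
\beta=\langle v_-|\rho|v_-\rangle,\quad
\chi=1-2p,\quad\delta=2ab.
$$

Note that $\chi^2+\delta^2=1$.

**Theorem 6.1 (Runtime of the walk).** *For every $x>0$,*

$$
\ell(x)=(1-\beta)e^{-x}+\beta\,\frac{J(x)-e^x-\chi^2e^{-x}}{\delta^2},
\qquad
J(x)\triangleq\frac2\pi\int_0^\pi|\cos(\theta+ix)-\chi|\,d\theta.
\tag{6.1}
$$

*The expansion (5.1) holds with*

$$
q=1-(1-\kappa_p)\beta,\qquad m=1,\qquad\lambda=\frac{4\beta}{\pi\delta},
$$

*where*

$$
\kappa_p=\frac{\frac4\pi(\delta+\chi\arcsin\chi)-1-\chi^2}{\delta^2}\in\Bigl(0,\frac13\Bigr].
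$$

The proof is in Appendix C. The generating function of the absorption amplitudes satisfies a known quadratic equation [5]. Completing the square and averaging absolute values over a circle gives (6.1). The logarithm comes from the corner of $|\cos\theta-\chi|$, which is rounded off when $x>0$.

By Proposition 5.1,

$$
h_s=q-\frac1s+\frac{4\beta}{\pi\delta}\,\frac{\log s}{s^2}+O(s^{-2}).
$$

The conditional mean is $1/q$, and the conditional capped second moment is $(\lambda/q)\log N+O(1)$. If $\beta>0$, then $q<1$ and $\mathbb E[\tau]=\infty$. If $\beta=0$, then $\tau=1$ almost surely.

For the Hadamard coin and input $|\mathsf R\rangle$, we have $\chi=0$, $\delta=1$, and $\beta=\frac12$. Hence $q=\lambda=2/\pi$, which gives the three values in the introduction.

### 6.2 Calling the Walk from an Outer Loop

Consider the outer loop $L$ with guard $M_0=M_1=I/\sqrt2$, whose body resets the registers to $|\mathsf R,1\rangle$ and runs the walk. Let $\mu_n,\ell,q,\lambda$ refer to the walk on that input.

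The reset gives $\Phi_k(I)=\frac12\mu_{k-1}I$. By (3.1), each $L_n(I)$ is then a scalar multiple of $I$. On every input, the outer transform satisfies $\ell_{\rm out}=\frac12+\frac12e^{-x}\ell\,\ell_{\rm out}$. Therefore

$$
\ell_{\rm out}(x)=\frac1{2-e^{-x}\ell(x)}
=\frac1{2-q}+\frac{-(1+q)x+\frac\lambda2x^2\log\frac1x}{(2-q)^2}+O(x^2).
$$

Proposition 5.1 gives termination probability $1/(2-q)$ and conditional mean $(1+q)/(2-q)$, in agreement with [1]. It also gives

$$
\mathbb E[\min(\tau,N)^2\mid\tau<\infty]=\frac{\lambda}{2-q}\log N+O(1).
$$

For the Hadamard coin, the coefficient of $\log N$ is $1/(\pi-1)$.

## 7 Related Work

**Quantum program verification.** The graded semantics, the predicates, the loop theorem, and both case studies are due to Yu, Gao, and Zhou [1]. Their weighted estimate for iterates, in the proof of Theorem C.5, is the closest antecedent of Lemma 4.2. Gao et al. [10] develop operator-valued generating functions for programs with finite-dimensional quantum memory. They obtain rational outputs for a class of loops and upper bounds from superinvariants.

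**Unique fixed points and comparison.** Bounding an error by a discrete maximum principle and a barrier is a standard method for difference equations, going back to Gerschgorin [2]. Lemma 4.2 adapts it to the operator order. For probabilistic programs, Hark et al. [8] use uniform integrability to characterize when a subinvariant is a lower bound. Kura, Unno, and Tsukada [9] obtain lower bounds by certifying uniqueness with generalized ranking supermartingales. In the present setting the growing scale makes such an extra certificate unnecessary.

**Absorbing quantum walks.** The probability $2/\pi$ is due to Ambainis et al. [4]. Bach et al. [5] give the first-passage equations for general coins, compute absorption probabilities by integration over the unit circle, and find the inverse-square tail. Konno et al. [6] obtain a hypergeometric generating function for the Hadamard case, together with the conditional mean and the divergence of the second moment. Kuklinski and Kon [7] evaluate the absorption probability for general coins. Up to normalization, $J(0)$ is one of the three integrals in their calculation.

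The logarithmic expansion is proved in [1] by counting paths according to their runs. For biased coins, that proof continues with Rodrigues' formula, two Parseval identities, the Mehler–Dirichlet formula, Darboux's asymptotics, and summation by parts. We apply Parseval's identity to the completed square on circles inside the unit disk. This produces no cross terms, and all three coefficients then come from one elementary integral.

## 8 Conclusion

The loop theorem of [1] rests on three facts: a pass through the loop acts by positive maps, has total mass at most one, and advances the scale. One maximum principle turns these facts into uniqueness, comparison, and error bounds. For the absorbing walk, the quadratic first-passage equation yields the runtime expansion without being solved.

## A The Mass Bound

*Proof of Proposition 3.2.* We use induction on the program. The basic commands are immediate. For a sequence,

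$$
\sum_{j+k\le N}S_j(S'_k(I))\le\sum_{j\le N}S_j(I)\le I.
$$

For a conditional, the sum is at most $\sum_iM_i^\dagger M_i=I$.

For a loop, the hypothesis on the body gives $\sum_k\Phi_k(I)\le M_1^\dagger M_1$. By (3.1), the partial sums $Q_N=\sum_{n\le N}L_n(I)$ satisfy

$$
Q_N=M_0^\dagger M_0+\sum_{k=1}^N\Phi_k(Q_{N-k}).
$$

Induction on $N$ gives $Q_N\le M_0^\dagger M_0+M_1^\dagger M_1=I$. ∎

## B From the Laplace Transform to Moments

*Proof of Proposition 5.1.* As $x\downarrow0$, we have $e^{-nx}\uparrow1$ and $(1-e^{-nx})/x\uparrow n$. Monotone convergence gives $\sum\mu_n=q$ and $\sum n\mu_n=m$.

Since $\ell$ is bounded, the remainder in (5.1) has absolute value at most $C(x^2+x^3)$ for all $x>0$. We may therefore substitute (5.1) into the identity

$$
h_s=\int_0^\infty e^{-y}\,\ell(y/s)\,dy.
$$

The expansion of $h_s$ follows from $\int_0^\infty y^ke^{-y}dy=k!$ and the integrability of $y^2e^{-y}\log y$.

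Next put $D_k(x)=\sum_n\mu_n(1-e^{-nx})^k$. By (5.1),

$$
\begin{aligned}
D_2(x)&=q-2\ell(x)+\ell(2x)=\lambda x^2\log(1/x)+O(x^2),\\
D_3(x)&=q-3\ell(x)+3\ell(2x)-\ell(3x)=O(x^2).
\end{aligned}
$$

There is a constant $C'$ such that

$$
\bigl|\min(u,1)^2-(1-e^{-u})^2\bigr|\le C'(1-e^{-u})^3\qquad(u\ge0),
$$

because the left side is bounded and is $O(u^3)$ at zero. Set $u=n/N$ and sum against $\mu_n$. This gives $|N^{-2}c_2(N)-D_2(1/N)|\le C'D_3(1/N)$, so $c_2(N)=\lambda\log N+O(1)$.

Finally, let $T(N)=\sum_{n>N}\mu_n$. Then $(1-e^{-1})^3T(N)\le D_3(1/N)=O(N^{-2})$. For the lower bound we argue as in [1]. If $\lambda>0$ and $\Lambda$ is a large enough constant, then for all large $N$,

$$
1\le c_2(\Lambda N)-c_2(N)\le\Lambda^2N^2\,T(N).
$$

Thus $T(N)=\Theta(N^{-2})$. The remaining claims follow from $c_r(N)=r\int_0^Nt^{r-1}T(t)\,dt$. ∎

## C First-Passage Analysis of the Walk

*Proof of Theorem 6.1.*

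**1. Complete the square.** Put $K=V(C_p\otimes I)(I-\Pi_0)$. By (3.1), the effect of termination at time $n$ is $(K^\dagger)^n\Pi_0K^n$. From a positive site, the origin can be entered only with coin state $\mathsf L$. For a unit coin vector $\psi$, the runtime probabilities are therefore the squared moduli of the coefficients of

$$
f_\psi(z)\triangleq\sum_{n\ge1}\langle\mathsf L,0|K^n|\psi,1\rangle\,z^n.
$$

This series converges for $|z|<1$, since $\|K\|\le1$.

We have $K|v_+,1\rangle=|\mathsf L,0\rangle$ and $K|v_-,1\rangle=|\mathsf R,2\rangle$. In particular, $f_{v_+}=z$. Write $f=f_{v_-}$. Linearity gives

$$
f_{\mathsf L}=az+bf,\qquad f_{\mathsf R}=bz-af.
$$

We now use the usual first-passage decomposition [4, 5, 7]. A matrix entry of $K^n$ is a finite sum, over lattice paths, of products of coin entries. A path from $|\mathsf R,2\rangle$ to the origin first reaches site $1$ with coin state $\mathsf L$. Cut it there. The first piece is a translate of an absorbed path from $|\mathsf R,1\rangle$, and the second is an absorbed path from $|\mathsf L,1\rangle$. This is a bijection under which lengths add and weights multiply. Hence

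$$
f=z\,f_{\mathsf R}f_{\mathsf L}=z\Bigl(\frac\delta2(z^2-f^2)+\chi zf\Bigr).
$$

The first equality shows that $f$ has no terms of degree below three. Multiplying by $2\delta/z$ gives $\delta^2f^2+2\delta f(z^{-1}-\chi z)=\delta^2z^2$. Since $\chi^2+\delta^2=1$, this says

$$
\bigl(z^{-1}-\chi z+\delta f(z)\bigr)^2=z^2+z^{-2}-2\chi.
\tag{C.1}
$$

**2. Average over a circle.** Let $\ell_-$ be the Laplace transform for the input $v_-$. Put $z=e^{(i\theta-x)/2}$, take absolute values in (C.1), and average over $0\le\theta\le4\pi$.

On the right we average $2|\cos(\theta+ix)-\chi|$. This function is even and $2\pi$-periodic in $\theta$, so its mean is $J(x)$. On the left, the three summands involve disjoint sets of powers of $z$. Parseval's identity therefore gives

$$
e^x+\chi^2e^{-x}+\delta^2\ell_-(x)=J(x).
\tag{C.2}
$$

For a general unit vector, $f_\psi=\langle v_+,\psi\rangle z+\langle v_-,\psi\rangle f$, again with disjoint powers. So $\ell=(1-\beta)e^{-x}+\beta\ell_-$ for pure states, and by linearity for all $\rho$. This proves (6.1).

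**3. Expand the integral.** Splitting the integral at $\theta=\arccos\chi$ gives

$$
J(0)=\frac4\pi(\delta+\chi\arcsin\chi).
$$

From $\cos(\theta+ix)=\cos\theta\cosh x-i\sin\theta\sinh x$ we obtain

$$
|\cos(\theta+ix)-\chi|^2=(\cos\theta-\chi\cosh x)^2+\delta^2\sinh^2x.
$$

By the triangle inequality in $\mathbb R^2$, replacing $\cosh x$ by $1$ and $\sinh x$ by $x$ changes the square root by $O(x^2)$, uniformly in $\theta$. Put

$$
\eta=\delta x,\qquad g(v)=\sqrt{v^2+\eta^2}-|v|,\qquad\omega(y)=\frac{2}{\pi\sqrt{1-y^2}}.
$$

The substitution $y=\cos\theta$ gives

$$
J(x)-J(0)=\int_{-1}^1g(y-\chi)\,\omega(y)\,dy+O(x^2).
$$

We have $0\le g(v)\le\eta^2/(2|v|)$. Also, $(\omega(y)-\omega(\chi))/(y-\chi)$ is absolutely integrable on $(-1,1)$, because $\omega$ is integrable and is smooth near $\chi$. Replacing $\omega(y)$ by $\omega(\chi)=2/(\pi\delta)$ therefore costs $O(x^2)$. For each of the two values $t=1\pm\chi$,

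$$
\int_0^tg(v)\,dv=\frac{t\,g(t)}2+\frac{\eta^2}2\operatorname{arsinh}\frac t\eta
=\frac{\eta^2}2\log\frac1\eta+O(\eta^2).
$$

Adding the two contributions yields

$$
J(x)=J(0)+\frac{2\delta}\pi\,x^2\log\frac1x+O(x^2).
$$

Since $e^x+\chi^2e^{-x}=1+\chi^2+\delta^2x+O(x^2)$, equation (C.2) becomes

$$
\ell_-(x)=\kappa_p-x+\frac{2}{\pi\delta}\,x^2\log\frac1x+O(x^2).
$$

Substitution into $\ell=(1-\beta)e^{-x}+\beta\ell_-$ gives the stated values of $q$, $m$, and $\lambda$.

It remains to bound $\kappa_p$. On input $v_-$, Proposition 5.1 gives $\mathbb P(\tau<\infty)=\kappa_p$ and $\mathbb E[\tau;\tau<\infty]=1$. Since $\tau\ge3$ on this input, $0<\kappa_p\le\frac13$. ∎
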